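# QUASI-COMPACTNESS AND DOEBLIN'S CONDITION

Claude

*Autonomous unpublished manuscript*

## A SHORT PROOF OF HENNION'S FORMULAS

**Keywords**: Essential spectral radius - Positive kernel - Doeblin's condition - Doeblin-Fortet inequality.

**Abstract**: Hennion expressed the essential spectral radius of a bounded positive kernel through Doeblin's condition and through absolutely continuous minorants. We give a short, self-contained proof of his formulas. The main step is that any operator $K$ on bounded measurable functions satisfying $\|Kf\|\le\delta\|f\|+\int|f|\,d\mu$, with $\mu$ a finite measure, has essential spectral radius at most $\delta$. This follows from Pythagoras' theorem and the Cauchy-Schwarz inequality. The upper bounds and the Doeblin formula are obtained without assuming that the $\sigma$-algebra is countably generated.

## I. INTRODUCTION

Throughout, $(E,\mathcal E)$ is a non-empty measurable space, $\mathcal P$ is the set of its probability measures, and $\mathcal B$ is the space of bounded measurable functions $E\to\mathbb C$, with the supremum norm. We write $\mu(f)=\int f\,d\mu$.

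**Definition I.1**
*A bounded kernel is a family $Q(x,\cdot)$, $x\in E$, of complex measures such that $Q(x,A)$ is measurable in $x$ and bounded in $(x,A)$. The set of bounded kernels with values in $[0,+\infty[$ is denoted by $\mathcal T$.*

A bounded kernel acts on $\mathcal B$ by $Qf(x)=\int f(y)\,Q(x,dy)$. Given $Q\in\mathcal T$ and a bounded measurable $\chi:E\times E\to\mathbb C$, we put $\|\chi\|=\sup|\chi|$ and
$$Q_\chi f(x)=\int f(y)\chi(x,y)\,Q(x,dy).$$
The Fourier and Laplace kernels of a Markov chain are of this form.

The main theorem of Hennion's paper ([Hen2], Theorem III.3) computes the essential spectral radius of $Q\in\mathcal T$ when $\mathcal E$ is countably generated. Its first part is
$$r_e(Q)=\inf_{\ell\ge1,\ \nu\in\mathcal P}\Big(\limsup_{\nu(A)\to0}\ \sup_{x\in E}Q^\ell(x,A)\Big)^{1/\ell}.$$
Its second part says that $r_e(Q)$ is also the rate at which the powers of $Q$ can be approximated from below by kernels with uniformly integrable densities.

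We prove this theorem in Section III, together with the full upper and lower bounds that it summarizes ([Hen2], Theorems III.1, III.2 and Corollary III.2). Two consequences are given in Section IV. Section II recalls the only fact we need about $r_e$ on a general Banach space, and the Appendix proves it.

The usual route to the upper bound goes back to Yosida and Kakutani [YK]. One splits the kernel into a regular part and a remainder, expands the powers of the sum, and shows that products containing enough regular factors are compact. The difficulty lies in this last step. Wu [Wu] draws it from Banach lattice theory, and Hennion proves it by approximating densities on $E\times E$. Villemonais [Vil], whose domination theorem also gives the Doeblin upper bound, invokes the Aliprantis-Burkinshaw theorem on products of three dominated operators. The short arguments of [GHL] concern Markov kernels with a rank one minorant or with an additional compactness property.

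Here Doeblin's condition is read as a norm inequality, and the bound is deduced from that inequality alone. This requires no splitting of the kernel, no densities, and no theorem on compact products. The lower bound is obtained by choosing finitely many rows of $Q^\ell$.

## II. ESSENTIAL SPECTRAL RADIUS, SUBSPACES OF FINITE CODIMENSION

In this section $\mathcal B$ may be any complex Banach space. Let $\mathcal L(\mathcal B)$ be its algebra of bounded operators, and let $K\in\mathcal L(\mathcal B)$ have spectral radius $r(K)$.

**Definition II.1**
*We say that $K$ splits at $\rho>0$ if $\mathcal B=F\oplus H$ for closed $K$-invariant subspaces such that $\dim F<\infty$, every eigenvalue of $K_{|F}$ has modulus at least $\rho$, and $r(K_{|H})<\rho$. The infimum of these $\rho$ is the essential spectral radius $r_e(K)$. Quasi-compactness means $r_e(K)<r(K)$.*

Every $\rho>r(K)$ qualifies, with $F=\{0\}$, so this agrees with the definition in [Hen2]. Set
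$$m(K)=\inf\{\|K_{|M}\| : M\subset\mathcal B \text{ a closed subspace of finite codimension}\}.$$

**Theorem II.1**

*(i) If $\rho>r_e(K)$, there are bounded finite rank operators $V_n$ with $\|K^n-V_n\|=o(\rho^n)$.*

*(ii) If $\rho>0$ and $m(K^n)<\rho^n$ for some $n\ge1$, then $K$ splits at $\rho$. Hence $r_e(K)^n\le m(K^n)$ for all $n\ge1$.*

This is the Lebow-Schechter form [LS] of Nussbaum's formula [Nus]. Restricting to $\ker V_n$ gives $m(K^n)\le\|K^n-V_n\|$, so the two assertions together show that $K$ splits at every $\rho>r_e(K)$.

## III. KERNELS ON BOUNDED FUNCTIONS

### III.1 Upper bounds

The first definition fixes the notation of [Hen2]. The second introduces the quantity with which we work.

**Definition III.1**
*For $Q\in\mathcal T$ and $\nu\in\mathcal P$, put*
$$\Delta_\nu(Q)=\lim_{\eta\downarrow0}\ \sup\{Q(x,A): x\in E,\ \nu(A)\le\eta\}.$$
*The class $\mathcal K^*$ consists of the kernels $T_{\nu,\alpha}(x,A)=\int_A\alpha(x,y)\,d\nu(y)$, where $\nu\in\mathcal P$ and $\alpha\ge0$ is a measurable function on $E\times E$ satisfying*
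$$\lim_{t\to\infty}\ \sup_{x\in E}\int_{\{\alpha(x,\cdot)\ge t\}}\alpha(x,y)\,d\nu(y)=0.$$

**Definition III.2**
*For $K\in\mathcal L(\mathcal B)$, let $\Delta(K)$ be the infimum of the $\delta\ge0$ for which there is a finite positive measure $\mu$ with*
$$\|Kf\|\le\delta\|f\|+\mu(|f|)\qquad\text{for all } f\in\mathcal B.\tag{D}$$

**Theorem III.1**
*Let $\ell\ge1$, let $Q\in\mathcal T$, and let $\chi$ be bounded and measurable on $E\times E$.*

*(i) For every $K\in\mathcal L(\mathcal B)$, $\ r_e(K)\le\Delta(K^\ell)^{1/\ell}$.*

*(ii) For every $\nu\in\mathcal P$, $\ r_e(Q_\chi)\le\|\chi\|\,\Delta_\nu(Q^\ell)^{1/\ell}$.*

*(iii) If $T\in\mathcal K^*$ and $S=Q^\ell-T\ge0$, then $r_e(Q_\chi)\le\|\chi\|\,r(S)^{1/\ell}$.*

In particular $Q_\chi$ is quasi-compact whenever one of the last two bounds is less than $r(Q_\chi)$. The statements for $Q$ correspond to $\chi=1$.

**Proof of Theorem III.1**
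Everything rests on the following estimate.

**Proposition III.1**
*If $K$ satisfies (D) with $\delta=1$, then $m(K^n)\le1+n\mu(E)$ for all $n\ge1$.*

**Proof**
Fix $n$, and set $a=n\mu(E)$,
$$p(f)=\sum_{j=0}^{n-1}\mu(|K^jf|),\qquad \langle f,g\rangle=\sum_{j=0}^{n-1}\mu\big(K^jf\ \overline{K^jg}\big).$$
This Hermitian form is positive semidefinite and bounded, say $\langle f,f\rangle\le b\|f\|^2$. The Cauchy-Schwarz inequality gives $p(f)^2\le a\langle f,f\rangle$. Iterating (D) gives
$$\|K^jf\|\le\|f\|+p(f),\qquad 0\le j\le n.\tag{1}$$

Suppose $0<c<m(K^n)$. The functions orthogonal to finitely many given ones form a closed subspace of finite codimension. So we can choose, one after the other, pairwise orthogonal functions $g_1,g_2,\dots$ with $\|g_k\|=1$ and $\|K^ng_k\|>c$. By (1), $p(g_k)>c-1$.

Let $h=\sum_{k=1}^s\theta_kg_k$, where $|\theta_k|=1$. Then $\|h\|\le s$. By Pythagoras' theorem $\langle h,h\rangle\le bs$, so $p(h)\le\sqrt{abs}$. Given $x\in E$ and $j<n$, choose the $\theta_k$ so that $\theta_kK^jg_k(x)\ge0$. Applying (1) to $h$, we find
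$$\sum_{k=1}^s|K^jg_k(x)|=K^jh(x)\le s+\sqrt{abs}.$$
The two outer terms do not involve the $\theta_k$. Integrate them with respect to $\mu(dx)$ and sum over $j<n$:
$$s(c-1)\le\sum_{k=1}^sp(g_k)\le a\big(s+\sqrt{abs}\big).$$
Dividing by $s$ and letting $s\to\infty$ yields $c\le1+a$. ∎

To apply this to kernels we need some simple rules for $\Delta$.

**Lemma III.1**
*Let $K,K'\in\mathcal L(\mathcal B)$ and $Q\in\mathcal T$.*

*(a) $\Delta(K)\le\|K\|$, $\ \Delta(K+K')\le\Delta(K)+\Delta(K')$, and $\Delta(KQ)\le\Delta(K)\Delta(Q)$.*

*(b) If $c\ge0$ and $|Kf|\le c\,Q|f|$ for all $f$, then $\Delta(K^n)\le c^n\Delta(Q^n)$ for all $n\ge1$.*

*(c) $\Delta(Q)=\inf_{\nu\in\mathcal P}\Delta_\nu(Q)$. In particular, $\Delta$ vanishes on $\mathcal K^*$.*

**Proof**
*(a)* The first two inequalities are immediate. If $K$ and $Q$ satisfy (D) with $(\delta,\mu)$ and $(\delta',\mu')$, then
$$\|KQf\|\le\delta\|Qf\|+\mu(Q|f|)\le\delta\delta'\|f\|+(\delta\mu'+\mu Q)(|f|),$$
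where $\mu Q=\int Q(x,\cdot)\,d\mu(x)$ is a finite measure.

*(b)* By induction, $|K^nf|\le c^nQ^n|f|$. Apply (D) for $Q^n$ to $|f|$.

*(c)* If $Q$ satisfies (D), then
$$Q(x,A)\le\delta+\mu(A),\qquad x\in E,\ A\in\mathcal E.\tag{2}$$
Writing $\mu=c\nu$ with $c\ge0$ and $\nu\in\mathcal P$, we get $\Delta_\nu(Q)\le\delta$.

Conversely, let $\delta>\Delta_\nu(Q)$. There is $\eta>0$ such that $Q(x,A)\le\delta$ whenever $\nu(A)\le\eta$, so (2) holds with $\mu=\eta^{-1}\|Q\|\,\nu$. Taking $A=\{|f|>t\}$ and integrating over $0\le t\le\|f\|$ gives (D).

Finally, $T_{\nu,\alpha}(x,A)\le t\nu(A)+\int_{\{\alpha(x,\cdot)\ge t\}}\alpha(x,\cdot)\,d\nu$ for every $t>0$. Hence $\Delta_\nu(T_{\nu,\alpha})=0$. ∎

**End of the proof of Theorem III.1**
*(i)* Let $K^\ell$ satisfy (D) with $\delta>0$ and $\mu$. Theorem II.1 and Proposition III.1, the latter applied to $K^\ell/\delta$, give
$$r_e(K)^{\ell n}\le m(K^{\ell n})\le\delta^n\big(1+n\mu(E)/\delta\big).$$
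Taking $n$-th roots and letting $n\to\infty$, we obtain $r_e(K)^\ell\le\delta$.

*(ii)* Since $|Q_\chi f|\le\|\chi\|\,Q|f|$, assertion *(i)* and Lemma III.1 *(b)* give
$$r_e(Q_\chi)\le\|\chi\|\,\Delta(Q^k)^{1/k},\qquad k\ge1.\tag{3}$$
Take $k=\ell$ and use Lemma III.1 *(c)*.

*(iii)* By Lemma III.1 *(a)* and *(c)*, $\Delta$ vanishes on every product of factors $S$ and $T$ in which $T$ occurs. Hence $\Delta(Q^{\ell n})=\Delta((S+T)^n)\le\|S^n\|$. Take $k=\ell n$ in (3) and let $n\to\infty$. ∎

**Remark III.1**
Inequality (D) is of Doeblin-Fortet type. The criteria of [ITM] and [Hen1] combine such an inequality with a compactness hypothesis for the weak seminorm, here $\mu(|\cdot|)$. Assertion *(i)* shows that for this pair of seminorms the hypothesis can be dropped. For positive operators on $L^p$, a dual form of Doeblin's condition was treated with ultrapowers by Lotz [Lot] and Martínez [Mar]; see [Glü], Section 2. Related formulas for operators on $L^1$ are due to Weis [Wei].

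Two devices in the proof of Proposition III.1 are borrowed. Bounding an orthogonal family pointwise, with coefficients depending on the point, and then integrating, is the classical way to prove Grothendieck's theorem [Gro] on closed subspaces of $L^p$ consisting of bounded functions. The successive choice of orthogonal vectors is familiar from estimates of Weyl numbers [Pie].

### III.2 Lower bounds and formulas

**Theorem III.2**
*Let $Q\in\mathcal T$ and $\rho>r_e(Q)$.*

*(i) For every large enough $\ell$, there is $\nu\in\mathcal P$ with $\Delta(Q^\ell)\le\Delta_\nu(Q^\ell)<\rho^\ell$.*

*(ii) If $\mathcal E$ is countably generated, then for the same $\ell$ and $\nu$ there is a bounded measurable $\alpha\ge0$ such that $S=Q^\ell-T_{\nu,\alpha}\ge0$ and $\|S\|<\rho^\ell$.*

*(iii) One can write $Q=L+N$ with bounded kernels $L$ and $N$, where $LN=NL=0$, $r(N)<\rho$, and $L$ is of finite rank with no eigenvalue in $\{0<|z|<\rho\}$.*

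**Proof**
*(i)* Put $\varepsilon=\rho^\ell/4$. For large $\ell$, Theorem II.1 *(i)* provides a finite rank $V$ with $\|Q^\ell-V\|\le\varepsilon$. The functionals $v_x:f\mapsto Vf(x)$ have norm at most $\|V\|$. They vanish on $\ker V$, so they lie in a finite-dimensional space. Hence there are points $x_1,\dots,x_d$ such that each $v_x$ is within $\varepsilon$ of some $v_{x_i}$. For this $i$,
$$|Q^\ell f(x)-Q^\ell f(x_i)|\le3\varepsilon\|f\|,\qquad f\in\mathcal B.$$
Write $\sum_iQ^\ell(x_i,\cdot)=c\nu$ with $c\ge0$ and $\nu\in\mathcal P$. Then
$$Q^\ell(x,A)\le3\varepsilon+c\nu(A),\qquad x\in E,\ A\in\mathcal E.\tag{4}$$
Thus $\Delta(Q^\ell)\le\Delta_\nu(Q^\ell)\le3\varepsilon<\rho^\ell$.

*(ii)* We use Doob's martingale construction of densities, truncated at the level $c$. Let $(\mathcal E_n)$ be an increasing sequence of finite algebras generating $\mathcal E$. For $y$ in an atom $C$ of $\mathcal E_n$, set
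$$\alpha_n(x,y)=\frac{\min\{Q^\ell(x,C),\,c\nu(C)\}}{\nu(C)}\qquad(0/0=0).$$
The function $\alpha=\liminf_n\alpha_n$ is jointly measurable, with values in $[0,c]$.

Fix $x$. A sum of minima is at most the minimum of the sums, so $(\alpha_n(x,\cdot))_n$ is a bounded supermartingale under $\nu$. It therefore converges to $\alpha(x,\cdot)$ almost surely and in $L^1(\nu)$.

For $A\in\mathcal E_n$ we have $\int_A\alpha_n(x,\cdot)\,d\nu\le Q^\ell(x,A)$. Hence $T_{\nu,\alpha}(x,\cdot)\le Q^\ell(x,\cdot)$ on $\bigcup_n\mathcal E_n$, and on $\mathcal E$ by the monotone class theorem. This says that $S\ge0$.

Let $A_n$ be the union of the atoms $C$ of $\mathcal E_n$ with $Q^\ell(x,C)>c\nu(C)$. By (4),
$$Q^\ell(x,E)-\int\alpha_n(x,\cdot)\,d\nu=Q^\ell(x,A_n)-c\nu(A_n)\le3\varepsilon.$$
In the limit $S(x,E)\le3\varepsilon$, so $\|S\|<\rho^\ell$.

*(iii)* The operator $Q$ splits at $\rho$. Let $\Pi$ be the projection onto $F$ along $H$, and set $L=Q\Pi$, $N=Q-L$. The only point to check is that $L$ is a kernel, and we may assume $F\ne\{0\}$.

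The inverse $J$ of $Q_{|F}$ satisfies $r(J)\le1/\rho$ and $L=J^\ell LQ^\ell$. Hence $\Delta(L)\le\|J^\ell\|\,\|L\|\,\Delta(Q^\ell)$. The right side tends to $0$, by *(i)* applied to a number between $r_e(Q)$ and $\rho$. So $\Delta(L)=0$, and (D) shows that $\|L1_{A_k}\|\to0$ whenever $A_k\downarrow\emptyset$. Thus $L(x,A)=L1_A(x)$ is countably additive in $A$ and defines a bounded kernel. It represents $L$ on simple functions, hence on $\mathcal B$. ∎

Assertion *(iii)* is included because it is part of [Hen2], Theorem III.2. The formulas do not depend on it.

**Theorem III.3**
*Let $Q\in\mathcal T$.*

*(i) On any measurable space,*
$$r_e(Q)=\lim_{\ell\to\infty}\Delta(Q^\ell)^{1/\ell}=\inf_{\ell\ge1,\ \nu\in\mathcal P}\Delta_\nu(Q^\ell)^{1/\ell}.$$

*(ii) If $\mathcal E$ is countably generated, then*
$$r_e(Q)=\inf\, r(Q^\ell-T)^{1/\ell}=\inf\,\|Q^\ell-T\|^{1/\ell},$$
*both infima being over the pairs $\ell\ge1$, $T\in\mathcal K^*$ with $T\le Q^\ell$.*

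**Proof**
*(i)* By Theorem III.1 *(i)* and Lemma III.1 *(c)*, we have $r_e(Q)\le\Delta(Q^\ell)^{1/\ell}\le\Delta_\nu(Q^\ell)^{1/\ell}$ for all $\ell$ and $\nu$. Given $\rho>r_e(Q)$, Theorem III.2 *(i)* makes the last term less than $\rho$ for every large $\ell$ and a suitable $\nu$.

*(ii)* By Theorem III.1 *(iii)*, every such pair satisfies $r_e(Q)\le r(Q^\ell-T)^{1/\ell}\le\|Q^\ell-T\|^{1/\ell}$. Given $\rho>r_e(Q)$, Theorem III.2 *(ii)* provides a pair for which the last term is less than $\rho$. ∎

**Remark III.2**
In [Hen2] the lower bound starts from Theorem III.2 *(iii)*. That assertion is obtained there from a lemma on spectral projections in closed subalgebras and from the Vitali-Hahn-Saks theorem, and a density is then built for $L^\ell$. Above, $\nu$ is made of rows of $Q^\ell$ itself, so the approximant $V$ need not be a kernel. The cost is the factor $3$ in (4), which disappears on taking $\ell$-th roots.

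## IV. MARKOV KERNELS AND WEIGHTED SPACES

A Markov kernel has spectral radius $1$ on $\mathcal B$. Theorem III.1 *(ii)* therefore contains the following quantitative form of Doeblin's criterion, with no assumption on $\mathcal E$.

**Corollary IV.1**
*Let $P$ be a Markov kernel, and let $\nu\in\mathcal P$, $\ell\ge1$, $\eta>0$ and $0\le\theta<1$. If $\sup_xP^\ell(x,A)\le\theta$ whenever $\nu(A)\le\eta$, then $P$ is quasi-compact on $\mathcal B$ and $r_e(P)\le\theta^{1/\ell}$.*

For a measurable $w:E\to[1,+\infty[$, let $\mathcal B_w=\{wf:f\in\mathcal B\}$, normed so that $f\mapsto wf$ is an isometry. Write $r_e^w$ for the essential spectral radius on this space. If $Q\in\mathcal T$ and $Qw/w$ is bounded, the action of $Q$ on $\mathcal B_w$ is conjugate to that of the kernel $w(x)^{-1}Q(x,dy)\,w(y)\in\mathcal T$ on $\mathcal B$. As in [Wu] and [Hen2], this transfers Section III to $\mathcal B_w$.

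**Corollary IV.2**
*Let $Q\in\mathcal T$ with $Qw/w$ bounded. If $K\in\mathcal L(\mathcal B_w)$ satisfies $|Kf|\le Q|f|$ for all $f\in\mathcal B_w$, then $r_e^w(K)\le r_e^w(Q)$.*

**Proof**
By conjugation we may take $w=1$. Theorem III.1 *(i)* and Lemma III.1 *(b)* give $r_e(K)\le\Delta(Q^\ell)^{1/\ell}$, and the right side tends to $r_e(Q)$ by Theorem III.3. ∎

For a positive kernel $K$ and a countably generated $\mathcal E$, this domination property is due to Villemonais [Vil].

## V. APPENDIX: PROOF OF THEOREM II.1

The argument is classical, and $\mathcal B$ is again an arbitrary complex Banach space.

*(i)* Choose $\rho'<\rho$ at which $K$ splits, and let $\Pi$ be the bounded projection onto $F$ along $H$. With $V_n=K^n\Pi$,
$$\|K^n-V_n\|\le\|(K_{|H})^n\|\,\|I-\Pi\|=o(\rho^n).$$

*(ii)* **A.** *Approximation of a power of $K$.*
Choose $0<c<\rho^n$ and a closed subspace $M$ of finite codimension $d$ on which $\|K^nf\|\le c\|f\|$. The closed subspace
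$$M_k=\{f:K^{ni}f\in M\text{ for }0\le i<k\}$$
has codimension at most $kd$, and $\|K^{nk}f\|\le c^k\|f\|$ on it.

By Auerbach's lemma, every finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm $1$ (take unit vectors maximizing the modulus of the determinant). Lift such a basis of $\mathcal B/M_k$ to vectors of norm at most $2$. This gives a finite rank projection $P$ with kernel $M_k$ and $\|P\|\le2kd$.

Put $s=nk$, $V=K^sP$ and $W=K^s(I-P)$. Then $K^s=V+W$, the operator $V$ has finite rank, and we can fix $k$ so large that
$$\|W\|\le c^k(1+2kd)<\rho^s.$$

**B.** *The splitting.*
For $|z|>\|W\|$,
$$z-K^s=\big(I-V(z-W)^{-1}\big)(z-W).$$
The first factor is invertible exactly when its restriction to the finite-dimensional space $V(\mathcal B)$ is. The determinant of this restriction is holomorphic in $z$ and tends to $1$ at infinity. So, for every $t>\|W\|$, the spectrum of $K^s$ has only finitely many points in $\{|z|\ge t\}$.

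Choose $t$ with $\|W\|<t<\rho^s$ such that this spectrum avoids $\{t\le|z|<\rho^s\}$. The Riesz projection of $K^s$ ([DS], VII.3) for the part of the spectrum outside the circle $|z|=t$ is
$$\Pi=\frac1{2\pi i}\oint_{|z|=t}\big[(z-W)^{-1}-(z-K^s)^{-1}\big]\,dz=-\frac1{2\pi i}\oint_{|z|=t}(z-K^s)^{-1}V(z-W)^{-1}\,dz.$$
It is a norm limit of finite rank operators and a projection, so it has finite rank. It also commutes with $K$. On $F=\Pi(\mathcal B)$ the eigenvalues of $K^s$ have modulus at least $\rho^s$, and on $H=\ker\Pi$ the spectral radius of $K^s$ is less than $\rho^s$. Hence $K$ splits at $\rho$. ∎
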